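\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath, amssymb, array}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Irreducibility of Laguerre polynomials]{A short proof of the Laishram--Shorey theorem on Laguerre polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laishram and Shorey determined all reducible Laguerre polynomials $L_n^{(a)}(x)$ with integral parameter $0\le a\le 50$. We give a short proof of their theorem in which every calculation can be done by hand. The same argument excludes factors of degree $k$, where $6\le k\le n/2$, whenever $0\le a\le \frac94k^2-6k$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge 1$ and $a\ge 0$ be integers. The generalised Laguerre polynomial of degree $n$ and parameter $a$ is
\begin{align}\label{def}
L_n^{(a)}(x)=\sum_{j=0}^n\binom{n+a}{n-j}\frac{(-x)^j}{j!}.
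\end{align}
Schur showed that it is irreducible over $\mathbb Q$ for $a=0,1$. Filaseta and Lam \cite{FL} showed that, for fixed $a$, it is reducible for only finitely many $n$. Filaseta, Finch and Leidy \cite{FFL} found all the reducible cases with $a\le 10$. Our aim is a simple proof of the following theorem of Laishram and Shorey \cite[Theorem 1]{LS}.

\begin{thm}\label{main}
For $0\le a\le 50$, the polynomial $L_n^{(a)}(x)$ is reducible over $\mathbb Q$ if and only if $n=2$, $a\in\{2,7,14,23,34,47\}$ or $n=4$, $a\in\{5,23\}$. In each of these cases it has a linear factor.
\end{thm}

The exceptions come from the identities
\begin{align}\label{exc}
\begin{split}
2L_2^{(a)}(x)&=(x-a-2)^2-(a+2),\\
24L_4^{(5)}(x)&=(x-6)(x^3-30x^2+252x-504),\\
24L_4^{(23)}(x)&=(x-30)(x^3-78x^2+1872x-14040).
\end{split}
\end{align}

The proof in \cite{LS} passes through a wider class of polynomials and takes the range $a\le 10$ from \cite{FFL}. It uses explicit prime number estimates, a verification of Grimm's conjecture up to $1.9\cdot 10^{10}$, Lehmer's tables for the primes up to $41$, and the machine solution of many Thue equations. Laishram, Nair and Shorey \cite{LNS} generalised the theorem, using results of \cite{LS}, larger tables, and de Weger's solution of an $S$-unit equation. Das, Dutta, Laishram and Nair \cite{DDLN} have recently treated $50<a\le 1000$, using results of \cite{LS}, strong bounds for prime factors of consecutive integers, and computer calculation. We do not consider that larger range.

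Our proof uses none of these irreducibility results. Apart from textbook facts, it quotes only Hanson's form of Sylvester's theorem and the list of the $23$ pairs of consecutive integers composed of $2,3,5,7$. Along the way we obtain the following result. A bound of the same kind with $a\le 5k$ is \cite[Theorem 2]{LS}.

\begin{thm}\label{large}
If $6\le k\le \frac n2$ and $0\le a\le\max(76,\frac94k^2-6k)$, then no factor of $L_n^{(a)}(x)$ has degree $k$.
\end{thm}

Throughout the paper we write
\begin{gather*}
m=n+a,\qquad (x)_j=x(x-1)\cdots(x-j+1),\\
\Delta_j=(a+1)(a+2)\cdots(a+j).
\end{gather*}
Both theorems rest on the next lemma.

\begin{lemma}\label{key}
Suppose that $L_n^{(a)}(x)$ has a factor of degree $k$ with $1\le k\le\frac n2$. Let $p>k$ be a prime dividing $(n)_k(m)_k$.

\noindent $(A)$ Assume either that $m<p^2$, or that $p>\frac32k$ and $a<p(p-4)$. Then
\[
p\nmid (n)_k,\qquad p\mid\Delta_k,\qquad p\le n-k.
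\]

\noindent $(B)$ Assume that $a\le 50$, $p\in\{5,7\}$, $p>2k$ and $p\mid (n)_k$. Then $p^2\nmid (n)_k$, and $p^2\mid a+J$ for some $J$ with $\frac k2<J\le k$.
\end{lemma}

The use of Newton polygons goes back to Dumas \cite{Du}, and the comparison of their slopes with $1/k$ to Filaseta \cite{Fi}. The closest earlier work is \cite[Section 4]{DDLN}. The idea of counting roots at both ends of the polygon appears there, and yields conclusions like those of Lemma \ref{key} for $p>2k$. An analogue of $p\le n-k$ for half-integral parameters is in \cite[Lemma 4.4]{DN}. We replace the edge-by-edge analysis of those papers by one sum over $p$ consecutive indices. This is much shorter, and it works for $p>\frac32k$, which is why Hanson's theorem suffices.

For linear factors, we bound $n$ directly, so that no Diophantine equation has to be solved. The bound for the odd part of $n$ is close to one in \cite[Section 3]{LNS}. The bound for the power of $2$ in $n$ is a simple case of an argument of Coleman \cite{Co} and Hajir \cite{Haj}. Congruences for an integral root like those in our last step are also used in \cite{DDLN}.

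Section \ref{skey} contains the proof of Lemma \ref{key}, and Section \ref{sprel} states the two quoted results. Theorem \ref{large} is proved in Section \ref{slarge}, and Theorem \ref{main} in Sections \ref{ssmall} and \ref{slin}. For a prime $p$, we denote by $\nu=\nu_p$ the $p$-adic valuation, extended in a fixed way to the algebraic numbers, and by $\sigma_p(N)$ the sum of the digits of $N$ in base $p$. The greatest prime factor of $N$ is $P(N)$.

\section{Proof of Lemma \ref{key}}\label{skey}

We work with the monic polynomial $f(x)=(-1)^nn!L_n^{(a)}(x)$. We have
\begin{align}\label{top}
f(x)=\sum_{j=0}^n(-1)^jc_jx^{n-j},\qquad c_j=\binom nj(m)_j=\binom mj(n)_j,
\end{align}
and
\begin{align}\label{bottom}
\frac{f(x)}{f(0)}=\sum_{j=0}^n\binom nj\frac{(-x)^j}{\Delta_j}.
\end{align}
Put $h(j)=\nu(\Delta_j)-\nu\binom nj$. By the \emph{polygon} of $f$ at $p$ we mean the upper convex hull of the points $(j,h(j))$, $0\le j\le n$. It is the Newton polygon of \eqref{bottom} reflected in the horizontal axis. Thus an edge of horizontal length $l$ and slope $\lambda$ accounts for exactly $l$ roots of $f$ of valuation $\lambda$. The same theorem, applied to a factor of degree $k$, shows that the valuations of the roots of that factor are rational numbers with denominator at most $k$.

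For $1\le j\le n$ we have
\begin{align}\label{step}
h(j)-h(j-1)=\nu(j)+\nu(a+j)-\nu(n+1-j),
\end{align}
and Legendre's formula $\nu(N!)=(N-\sigma_p(N))/(p-1)$ gives
\begin{align}\label{leg}
\nu(\Delta_j)\le\frac{j+\sigma_p(a)-1}{p-1}.
\end{align}

Now let $k$ and $p$ be as in the lemma. Let $r$ and $s$ be the least non-negative residues of $n$ and $m$ modulo $p$, and put $u=\min(r,s)$. Then $u<k$, since $p\mid (n)_k(m)_k$. By \eqref{top}, $p\mid c_j$ for $j>u$, so at most $u$ roots of $f$ have valuation $0$. Let $J$ be the number of roots of $f$ of valuation at least $1/k$. Each root of the given factor has valuation $0$ or at least $1/k$. Hence
\begin{align}\label{count}
u+J\ge k,
\end{align}
and in particular $J\ge 1$. The point $(J,h(J))$ is a vertex of the polygon, and the edges to its left have slope at least $1/k$. Therefore
\begin{align}\label{chord}
h(J)-h(i)\ge\frac{J-i}{k}\qquad\text{for }0\le i<J.
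\end{align}
We use this inequality with $i=0$, $i=J-p$ and $i=J-1$ in turn.

Taking $i=0$ and using \eqref{leg}, we get
\[
(p-1-k)J\le k(\sigma_p(a)-1).
\]
We claim that $a+J<p^2$ in case $(A)$. This is clear if $m<p^2$. Otherwise $a<p(p-4)$, so $p\ge5$ and $\sigma_p(a)\le (p-5)+(p-1)=2(p-3)$. Since $k<2p/3$ and $p-1-k>(p-3)/3$, we obtain $J<4p$, and the claim follows. In case $(B)$ we have $p-1-k\ge k$, so $J<\sigma_p(a)\le 12$. Thus $J<p^2$ and $a+J<p^3$.

Suppose that $J\ge p$, and sum \eqref{step} over $J-p<j\le J$. Each of $j$, $a+j$ and $n+1-j$ is divisible by $p$ exactly once in this range. So $h(J)-h(J-p)$ is at most $1+1-1<p/k$ in case $(A)$, and at most $1+2-1<p/k$ in case $(B)$. This contradicts \eqref{chord}. Hence $J<p$.

Now \eqref{step} and \eqref{chord} with $i=J-1$ show that $p\mid a+J$. As $J<p$, it follows that
\begin{align}\label{last}
\nu(a+J)-\nu((n)_J)=h(J)\ge J/k.
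\end{align}
It also follows that $s\equiv r-J\pmod p$. By \eqref{count}, we conclude that
\begin{align}\label{imp}
\text{if }J\le r,\text{ then }r=u+J\ge k.
\end{align}

In case $(A)$ we have $\nu(a+J)=1$, so \eqref{last} gives $J\le k$ and $p\nmid(n)_J$. The first of these gives $p\mid\Delta_k$. The second means that $J\le r$, so $k\le r=u+J<2k\le n$ by \eqref{imp}. Hence $p\nmid (n)_k$ and $n\ge p+r\ge p+k$.

In case $(B)$ we have $r<k$, so $J>r$ by \eqref{imp}. Thus $n-r$ is the only multiple of $p$ among the factors of $(n)_J$, and also among those of $(n)_k$. Since $\nu(a+J)\le2$, \eqref{last} forces $\nu(a+J)=2$, $\nu(n-r)=1$ and $J\le k$. Finally $k\le r+J<2J$ by \eqref{count}.
\qed

\section{Preliminaries for Theorems \ref{main} and \ref{large}}\label{sprel}

The first result is Hanson's refinement \cite{Han} of Sylvester's theorem.

\begin{lemma}\label{hanson}
Let $n\ge 2k\ge 4$. Then $P((n)_k)>\frac32k$ unless $(n,k)$ is $(4,2)$, $(9,2)$ or $(10,5)$.
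\end{lemma}

The second is a small case of St\o rmer's theorem; see \cite[Table IA]{Le}.

\begin{lemma}\label{stormer}
The set of integers $N\ge2$ with $P(N(N-1))\le7$ is
\begin{align*}
S=\{&2,3,4,5,6,7,8,9,10,15,16,21,25,28,36,\\
&49,50,64,81,126,225,2401,4375\}.
\end{align*}
\end{lemma}

Reading off the runs of consecutive elements of $S$, we see that for $N\ge k\ge3$,
\begin{align}\label{triple}
P((N)_k)\le 7\quad\text{implies}\quad N\le10\ \text{ or }\ (N,k)\in\{(16,3),(50,3)\}.
\end{align}

\section{Proof of Theorem \ref{large}}\label{slarge}

By Lemma \ref{hanson}, some prime $p>\frac32k\ge 9$ divides $(n)_k$. Then $p(p-4)\ge77$ and $p(p-4)>\frac94k^2-6k$, so $a<p(p-4)$. By Lemma \ref{key}$(A)$, there is no factor of degree $k$.
\qed

\section{Proof of Theorem \ref{main}: factors of degree $k\ge2$}\label{ssmall}

From now on $a\le50$. We first record four polygons, each read off from the definition of $h$.
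\begin{center}
\begin{tabular}{|c|c|l|}\hline
$(n,a)$ & $p$ & vertices\\ \hline
$(9,19)$ & $3$ & $(0,0),(9,5)$\\
$(10,40)$ & $5$ & $(0,0),(10,3)$\\
$(16,48)$ & $2$ & $(0,0),(16,17)$\\
$(6,44)$ & $7$ & $(0,0),(5,2),(6,2)$\\ \hline
\end{tabular}
\end{center}
In the first three cases the slope has denominator $n$, so $f$ is irreducible. In the fourth, $f$ has an irreducible factor of degree at least $5$.

Suppose that $f$ has a factor of degree $k$ with $2\le k\le \frac n2$. Then $(n,a)$ is not in the table, and $k\le5$ by Theorem \ref{large}. The second hypothesis of Lemma \ref{key}$(A)$ now holds for every prime $p\ge11$. Therefore $P((n)_k)\le7$, and
\begin{align}\label{msmooth}
P((m)_k)\le7\quad\text{if}\quad n\le10\ \text{ or }\ P(\Delta_k)\le7.
\end{align}
Below, $(A)$ and $(B)$ refer to Lemma \ref{key}.

\medskip
\noindent{\bf Case I: $k\ge3$.} Let $n>10$. By \eqref{triple}, $k=3$ and $n\in\{16,50\}$. Then $(B)$ with $p=7$ gives $n=16$ and $a\in\{46,47\}$. So $61\mid(m)_3$, contrary to $(A)$.

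Let $n\le10$. Then $7\mid(n)_k$, except when $k=3$ and $n\in\{6,10\}$, where $5\mid(n)_k$. In either case $(A)$ shows that $m\ge25$. By \eqref{msmooth} and \eqref{triple}, $m=50$ and $k=3$. Then $a\le44$, and $(B)$ with $p=7$ excludes $n=7,8,9$. The remaining pairs $(6,44)$ and $(10,40)$ are in the table.

\medskip
\noindent{\bf Case II: $k=2$.} Here $n\in S$ and $n\ge4$. Suppose that $5$ or $7$ divides $n(n-1)$. By $(B)$, $a+2\in\{25,49,50\}$. Then $P(\Delta_2)\le7$, so $m\in S$ by \eqref{msmooth}. The only pairs $n,m\in S$ with $n\ge4$ and $m-n\in\{23,47,48\}$ are $(n,m)=(5,28)$ and $(16,64)$. The first contradicts $(A)$ with $p=7$, and the second is covered by the table. Hence $P(n(n-1))\le3$, so $n\in\{4,9\}$. Again $m\in S$ by \eqref{msmooth}.

Let $n=9$, and take $p=3$. If one of $a+1,\dots,a+9$ is divisible by $27$, then $m\in S$ and $m\le59$ force $m=28$, which is covered by the table. Otherwise $h(9)=4$. Moreover, for $1\le j<9$ we have $\nu(\Delta_j)\le1+\lceil j/3\rceil$ and $\nu\binom9j=2-\nu(j)$, so $h(j)\le j/3$. The polygon is then one edge of slope $4/9$, and $f$ is irreducible.

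Let $n=4$. If $p$ is odd and $e=\nu_p(m-1)>0$, then \eqref{top} gives $\nu(c_1)=0$ and $\nu(c_2),\nu(c_3)\ge e=\nu(c_4)$. So three roots have valuation $e/3$. One of them is a root of the quadratic factor, whence $3\mid e$. Thus the odd part of $m-1$ is a cube. As $m\in S$ and $4\le m\le54$, this leaves $m\in\{5,9,28\}$. For $m=5$ and $m=28$, $f$ is an Eisenstein polynomial at $5$ and $7$, respectively. For $m=9$, the cubic factor in \eqref{exc} has no root modulo $5$, so $f$ has no quadratic factor.

\section{Proof of Theorem \ref{main}: linear factors}\label{slin}

The case $n=1$ is trivial, and the case $n=2$ is settled by \eqref{exc}. Let $n\ge3$, and let $\theta$ be a rational root of $f$. It remains to show that $(n,a)$ is $(4,5)$ or $(4,23)$. By \eqref{top}, $\theta$ is a positive integer, and $n$ and $m$ both divide $c_1,\dots,c_n$. Hence
\begin{align}\label{rad}
\text{every prime factor of $nm$ divides $\theta$.}
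\end{align}
Let $M$ be the odd part of $\eps(a+1)$, where the integer $\eps$ is given by
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$a$ & $7,16,34,43$ & $24,25$ & $23,48$ & $47$ & otherwise\\ \hline
$\eps$ & $3$ & $9$ & $5$ & $7$ & $1$\\ \hline
\end{tabular}
\end{center}

\begin{lemma}\label{root}
$(i)$ The odd part of $n\theta$ divides $M$. In particular, every odd prime factor of $m$ divides $M$.

\noindent $(ii)$ If $n$ is even, then the binary expansions of $n$ and $a$ have a digit $1$ in the same position.
\end{lemma}

\begin{proof}
At $x=\theta$ the sum \eqref{bottom} vanishes, and its first term is $1$. So for each prime $p$ there is a $j$ with $1\le j\le n$ and
\begin{align}\label{term}
j\nu(\theta)+\nu\binom nj\le\nu(\Delta_j).
\end{align}
By \eqref{rad}, it suffices for $(i)$ to consider an odd prime $p\mid\theta$. Since $\nu\binom nj\ge\nu(n)-\nu(j)$, we obtain
\begin{align}\label{nt}
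j\le\nu(\Delta_j),\qquad \nu(n\theta)\le\nu(j\Delta_j)-j+1.
\end{align}
The first inequality and \eqref{leg} give $(p-2)j<\sigma_p(a)$. As $a\le50$, this means $j\le2$ if $p\ge5$, and $j\le5$ if $p=3$. Further $j\ne5$, because $\nu_3(\Delta_5)\le4$. We check that the bound for $\nu(n\theta)$ in \eqref{nt} is at most $\nu(M)$.
\begin{itemize}
\item If $j=1$, the bound is $\nu(a+1)$.
\item If $j=2$, then $p^2$ divides $a+1$ or $a+2$. The bound is $\nu(a+1)-1$ or $\nu(a+2)-1=\nu(\eps)$, respectively.
\item If $j=p=3$, then $a\in\{24,25,26\}$, so $9\mid M$. The bound is $2$.
\item If $j=4$ and $p=3$, then $\nu(\Delta_4)=4$, which requires $3\mid a+1$. The bound is $1$.
\end{itemize}
This proves $(i)$.

If $n$ is even, then so is $\theta$, and $\nu_2(\theta^j/j!)>0$ for all $j\ge1$. Putting $x=\theta$ in \eqref{def}, we see that $\binom{n+a}{n}$ is even. By Kummer's theorem, a carry occurs when $n$ and $a$ are added in base $2$. This proves $(ii)$.
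\end{proof}

Write $n=2^en'$ with $n'$ odd. By $(ii)$, either $e=0$ or $2^e\le a$. We list the pairs $(n,a)$ that the lemma allows.

\medskip
\noindent{\bf Case I: $n'=1$.} Then $n\in\{4,8,16,32\}$, and $(ii)$ says that $\lfloor a/n\rfloor$ is odd.

Suppose that an odd prime $p\mid m$ does not divide $a+1$. Then $p\mid\eps$ and $p\nmid a$. So $p^2\mid a+2$ and $p\mid n-2$. This leaves the pairs $(8,25)$, $(8,43)$, $(32,34)$, $(32,43)$ and $(32,48)$. The first four violate $(i)$, as $m$ is divisible by $11,17,11,5$, respectively. Only $(32,48)$ survives.

Otherwise every odd prime factor of $m$ divides $m-(a+1)=n-1$. Since $n\le m\le n+50$ and $\lfloor m/n\rfloor$ is even, the possibilities are
\begin{align*}
n=4:&\quad m=8,9,16,18,24,27,32,48; & n=8:&\quad m=16,32,49;\\
n=16:&\quad m=32,36,40,45,64; & n=32:&\quad m=64.
\end{align*}

\noindent{\bf Case II: $n'>1$.} By \eqref{rad} and $(i)$, we have $pn'\mid M$ for each prime $p\mid n'$. The next table gives all such $a$ and $n'$, and the values $m=2^en'+a$ with $2^e\le a$. Those whose odd prime factors all divide $M$ are in bold type.
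\begin{center}
\small
\begin{tabular}{|c|c|c|l||c|c|c|l|}\hline
$a$&$M$&$n'$&$m$&$a$&$M$&$n'$&$m$\\ \hline
8&9&3&11, 14, 20, {\bf 32}&26&27&3&29, {\bf 32}, 38, 50, 74\\
17&9&3&20, 23, 29, 41, 65&26&27&9&35, 44, 62, 98, 170\\
24&225&3&{\bf 27, 30, 36, 48, 72}&35&9&3&38, 41, 47, 59, 83, 131\\
24&225&5&29, 34, 44, {\bf 64}, 104&44&45&3&47, {\bf 50}, 56, 68, 92, 140\\
24&225&15&39, {\bf 54}, 84, {\bf 144}, 264&48&245&7&55, 62, 76, 104, {\bf 160}, 272\\
25&117&3&28, 31, 37, 49, 73&49&25&5&54, 59, 69, 89, 129, 209\\ \hline
\end{tabular}
\end{center}

\medskip
The pair $(n,a)=(6,24)$ violates $(ii)$, and $f$ is irreducible for $(16,48)$ by Section \ref{ssmall}. Apart from $(4,5)$ and $(4,23)$, the pairs that remain from the two cases are those in the final table below.

For these pairs $4\nmid\theta$. Indeed, if $4\mid\theta$, then \eqref{term} and \eqref{leg} give $2j\le\nu_2(\Delta_j)\le j+4$. Since $\nu_2(\Delta_4)\le6$, we have $j\le3$. Hence $4\mid a+1$, or $j=2$ and $16\mid a+2$, or $j=3$ and $a=29$. Among our pairs this leaves $(4,14)$ with $j=2$ and $(16,29)$ with $j=3$. In both cases $\nu_2(\Delta_j)=2j$ and $\binom nj$ is even, contrary to \eqref{term}.

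So $\theta$ divides $2M/n'$ and satisfies \eqref{rad}. The table lists all such $\theta$. On the other hand, let $\ell$ be a prime not dividing $\theta$. Reducing \eqref{top} modulo $\ell$, we find that
\begin{align}\label{test}
\begin{aligned}
\theta&\equiv n\pmod\ell&&\text{if }\ell\mid m-1,\\
(\theta-n)^2&\equiv n\pmod\ell&&\text{if }\ell\mid m-2.
\end{aligned}
\end{align}
Each listed $\theta$ violates \eqref{test} for a prime $\ell\nmid\theta$ shown beside it.
\begin{center}
\small
\begin{tabular}{|c|c|l|c||c|c|l|c|}\hline
$(n,a)$&$m$&$\theta$&$\ell$&$(n,a)$&$m$&$\theta$&$\ell$\\ \hline
$(4,4)$&8&2, 10&7&$(32,32)$&64&2, 6, 22, 66&7\\
$(4,12)$&16&2, 26&5&$(32,48)$&80&10, 70, 490&79\\
$(4,14)$&18&6, 30&17&$(24,8)$&32&6&31\\
$(4,20)$&24&6, 42&23&$(3,24)$&27&$3d$ with $d\mid50$&5, 13\\
$(4,28)$&32&2, 58&31&$(12,24)$&36&6, 30, 150&7\\
$(4,44)$&48&6, 18, 30, 90&47&$(24,24)$&48&6, 30, 150&47\\
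$(8,8)$&16&2, 6, 18&5, 7&$(48,24)$&72&6, 30, 150&71\\
$(8,24)$&32&$2d$ with $d\mid225$&31&$(40,24)$&64&10, 30, 90&7\\
$(8,41)$&49&14, 42&47&$(30,24)$&54&30&13\\
$(16,16)$&32&2, 6, 34, 102&31&$(120,24)$&144&30&11\\
$(16,20)$&36&6, 42&17&$(6,26)$&32&6, 18&5\\
$(16,24)$&40&$10d$ with $d\mid45$&13&$(6,44)$&50&30&7\\
$(16,29)$&45&30&11&$(112,48)$&160&70&53\\ \hline
\end{tabular}
\end{center}
Hence $(n,a)$ is $(4,5)$ or $(4,23)$. Together with \eqref{exc}, this completes the proof of Theorem \ref{main}.
\qed

\end{document}
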